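\documentclass[preprint, pra, amsmath]{revtex4}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Sym}{\mathrm{Sym}\,}
\newcommand{\RR}{\mathbb{R}}
\begin{document}

\title{Absence of a Four--Body Parameter for Four Resonant Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider four identical bosons in $\mathbb{R}^3$ with a finite range pair potential that has a zero energy resonance, and with arbitrary finite range 3-- and 4--body forces. It is proved that the Hamiltonian, rescaled along a geometric sequence with Efimov's ratio, converges in the strong resolvent sense to an operator that does not depend on the forces. They enter only through one phase, which is fixed by the 3--body problem. The reason is that the zero range 4--boson operator with 2-- and 3--body boundary conditions is essentially self--adjoint, so that there is no room for a 4--body parameter. Both statements hold on the orthogonal complement of a finite, possibly empty, set of hyperangular channels. These channels have no Efimov component and decouple from the trimers exactly.
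\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Gridnev \cite{gridnev} showed that a single resonant pair turns the zero energy ground state of three particles into a resonance, so that weakly bound states spread far beyond the range of the forces. For three identical bosons all pairs resonate at once, and there is an infinite sequence of such states, the Efimov trimers \cite{efimov,yafaev,sobolev}. They remember the forces through one number, the 3--body parameter. In the zero range model this number labels the self--adjoint extensions \cite{minlos,michelangeli}. Does a fourth boson bring a parameter of its own? The calculations in \cite{platter,stecher,deltuva} indicate that it does not, and the universal tetramers they predict have been observed \cite{ferlaino}. An independent 4--body scale was advocated in \cite{yamashita}; see \cite{naidon} for a review. As far as we know, the question has had no mathematical answer. The theorems on $N\geq4$ bosons in \cite{gridnev4,barth} assume that the essential spectrum is $[0,\infty)$, which excludes resonant pairs, and the contact Hamiltonians of \cite{ferretti} keep a 3--body repulsion at a fixed scale.

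Here we prove that the low energy dynamics of four resonant bosons has a limit, and that this limit is determined by the 3--body parameter alone. No genericity assumption is made, and the 4--body force may be tuned at will. One point is left open: we do not exclude finitely many exceptional hyperangular channels. We prove that they contain no Efimov component, and the theorems hold on their orthogonal complement.

The mechanism is the following. A 4--body parameter would come from a square integrable solution with non--real energy that carries flux out of the point where all four particles meet. The 3--body boundary condition shifts the generator of dilations by a fixed amount at each triple collision. For this reason such a solution has to emit deeply bound trimers on every scale, and its norm cannot be finite.

The proof borrows the description of point interactions by weighted Dirichlet forms \cite{ahs}, the absorbing boundary condition for an attractive inverse square potential \cite{nelson}, and Liv\v{s}ic's characteristic function \cite{ag}. The Kontorovich--Lebedev transform and difference equations were used for three bosons in \cite{macek}. Sec.~\ref{sec:2} collects what is needed about two and three particles, Sec.~\ref{sec:3} contains the theorems and their proofs, and Sec.~\ref{sec:4} gives an example.

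\section{Zero Energy Solutions in 2-- and 3--Body Systems}\label{sec:2}

Consider $N=3$ or $N=4$ bosons of mass $1/2$. The space $\{r_1+\dots+r_N=0\}\subset\RR^{3N}$ is identified with $\RR^{3N-3}$, its norm is denoted by $R$, and $r_{ij}=r_i-r_j$. Functions on this space are permutation symmetric unless they are localized. The scalar product $\langle\cdot,\cdot\rangle$ is antilinear in the first argument, and $(f,g):=\langle\bar f,g\rangle$. The 4--body Hamiltonian is
\begin{equation}\label{H}
H=-\Delta+\sum_{i<j}V(r_{ij})+\sum_{i<j<k}V_3(r_i,r_j,r_k)+V_4 ,
\end{equation}
and $h$ denotes the corresponding 3--body operator on $\RR^6$. Our assumptions are
\begin{itemize}
\item[R1] $V$, $V_3$, $V_4$ are real, bounded, compactly supported functions on $\RR^3$, $\RR^6$, $\RR^9$. The first is radial and the other two are permutation symmetric.
\item[R2] The equation $(-2\Delta+V)\phi=0$ in $\RR^3$ has a positive radial solution with $\phi(r)=1/|r|$ for large $|r|$.
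\end{itemize}
Thus a pair has no bound states and has a zero energy resonance. The potentials may change sign.

Put $V_\varepsilon=\varepsilon^{-2}V(\cdot/\varepsilon)$, $\phi_\varepsilon=\varepsilon^{-1}\phi(\cdot/\varepsilon)$, $\phi_0=1/|r|$, $b_\varepsilon=\nabla\ln\phi_\varepsilon$ and $J_\varepsilon=\prod_{i<j}\phi_\varepsilon(r_{ij})$. Then
\begin{equation}\label{jastrow}
\Bigl(-\Delta+\sum V_\varepsilon(r_{ij})\Bigr)J_\varepsilon f=-J_\varepsilon\bigl(\Delta f+2\nabla\ln J_\varepsilon\cdot\nabla f+W_\varepsilon f\bigr),
\end{equation}
where $W_\varepsilon=2\sum_i\sum_{j<k}b_\varepsilon(r_{ij})\cdot b_\varepsilon(r_{ik})$, with $j,k\neq i$. Let $\Omega$ be the set of configurations in which no three particles coincide. For $\varepsilon=0$ the right side of (\ref{jastrow}) defines an operator $H_\infty$ on $\mathcal D_0:=J_0\,C_c^\infty(\Omega)$. It describes zero range pair forces with infinite scattering length, and its form is $\int J_0^2(|\nabla f|^2-W_0|f|^2)$.

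\begin{lemma}\label{lem:1}
(a) For $f\in C_c^\infty(\Omega)$ the function $J_\varepsilon f$ and the function (\ref{jastrow}) converge in $L^2$ to $J_0f$ and $H_\infty J_0f$ as $\varepsilon\to0$.

(b) If $\psi\in L^2_{loc}(\Omega)$ and $H_\infty\psi\in L^2_{loc}(\Omega)$ weakly on $\mathcal D_0$, then for $\chi\in C_c^\infty(\Omega)$ the function $\chi\psi$ is a graph norm limit of elements of $\mathcal D_0$.

(c) Let $0\leq\varepsilon_j\to0$, and let $f_j$ be supported in a fixed compact subset of $\Omega$. If $\int J_{\varepsilon_j}^2(|\nabla f_j|^2+|f_j|^2)$ is bounded, then $\{J_{\varepsilon_j}f_j\}$ is precompact in $L^2$.
\end{lemma}
\begin{proof}
(a) We have $\phi_\varepsilon+|b_\varepsilon|\leq C/|r|$, and $\phi_\varepsilon=\phi_0$ for $|r|>C\varepsilon$. In (\ref{jastrow}) the vector $b_\varepsilon(r_{12})$ multiplies only $(\nabla_1-\nabla_2)f$ and $b_\varepsilon(r_{1k})-b_\varepsilon(r_{2k})$. Near a point of $\Omega$ with $r_{12}=0$ these are $O(|r_{12}|)$, the former by the symmetry of $f$. So the bracket in (\ref{jastrow}) is uniformly bounded, and dominated convergence applies.

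(b) At a point of $\Omega$ at most two disjoint pairs collide. Near it $\mathcal D_0$ consists of functions $f/(|r_{12}||r_{34}|)$ with $f$ smooth and even in $r_{12}$ and in $r_{34}$, or of the analogous functions with fewer factors. Let $H_{loc}\geq0$ act as $-\Delta$ on all compactly supported functions of this kind. It is essentially self--adjoint in the even subspace. Indeed, it is a sum of commuting operators, and in a colliding pair the partial waves give $-\partial_r^2$ with the Neumann condition and $-\partial_r^2+l(l+1)r^{-2}$ with $l\geq2$. For a smooth even cutoff $\chi$ the commutator $[H_{loc},\chi]$ is bounded from the form domain to $L^2$, and hence from $L^2$ to the dual of the form domain. The second fact shows that $\chi\psi$ is in the form domain. The first then shows, for a smaller cutoff, that it is in the operator domain. A partition of unity finishes the proof.

(c) The weight $|r|^2\phi_\varepsilon^2$ is comparable to the nondecreasing function $\min(1,|r|^2/\varepsilon^2)$. Integration along rays gives
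$\int_{|r|<d}\phi_\varepsilon^2|f|^2\leq Cd\int\phi_\varepsilon^2(|\nabla f|^2+|f|^2)$.
So no mass concentrates at the collisions, and away from them Rellich's theorem applies.
\end{proof}

Put $t=\ln R$ and write $\psi=R^{-(3N-5)/2}u(t)$, where $u(t)$ is a function on the unit sphere. Then $\|\psi\|^2=\int e^{2t}\|u(t)\|^2dt$ and
\begin{equation}\label{polar}
H_\infty=e^{-2t}(-\partial_t^2+A_N),\qquad A_N=-\Delta_S+(3N-5)^2/4 ,
\end{equation}
with $A_N$ defined on the restrictions of $\mathcal D_0$ to the sphere. Parts (b) and (c) hold on the sphere too. For (b) one multiplies $u$ by a test function of $t$, and returns to the sphere by integrating over $t$. For (c) the proof is unchanged.

For $N=3$ we write $x=\rho\omega\in\RR^6$ with $\omega\in S^5$. The sphere $S^5$ lies in $\Omega$, so the closure $\Lambda$ of $A_3$ is self--adjoint and has compact resolvent. Its spectrum was found by Efimov \cite{efimov}, see also \cite{werner}. The lowest eigenvalue is simple and equals $-s^2$, where $s\approx1.00624$ solves $s\cosh(\pi s/2)=(8/\sqrt3)\sinh(\pi s/6)$. All other eigenvalues exceed $1$. The normalized lowest eigenfunction is
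\begin{equation}\label{Phi}
\Phi(\omega)=\mathrm{const}\sum_{i<j}\frac{\sinh s(\pi/2-\beta_{ij})}{\sin2\beta_{ij}},\qquad \sin\beta_{ij}=\frac{|r_{ij}|}{\sqrt2\,\rho}.
\end{equation}
Near a collision $\Phi=E_1/|r_{12}|+E_2$, where $E_{1,2}$ are smooth and even in $r_{12}$, and $E_2=0$ at $r_{12}=0$. Hence $\Phi/J_0\in C^2(S^5)$.

\begin{remark}
The bound on the other eigenvalues needs no numerics. An eigenvalue $\sigma^2\leq1$ with angular momentum $l$ solves Efimov's equation $-\varphi'(0)/\varphi(0)=(8/\sqrt3)(-1)^l\varphi(\pi/3)/\varphi(0)$, where $-\varphi''+l(l+1)\varphi/\cos^2\beta=\sigma^2\varphi$ and $\varphi(\pi/2)=0$. By Sturm comparison the left side decreases in $\sigma^2$, while $\varphi(\pi/3)/\varphi(0)>0$ increases in $\sigma^2$ and decreases in $l$. At $\sigma^2=1$ the left side is $4/\pi$ for $l=1$ and at least $3\pi/4$ for $l\geq2$. The right side is negative for odd $l$ and at most $4/\sqrt3<3\pi/4$ for even $l$. So only $l=0$ has a root, and it has just one.
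\end{remark}

The next lemma defines the 3--body parameter.

\begin{lemma}\label{lem:2}
There are $\delta\in\RR$ and a real solution $Z\in H^2_{loc}(\RR^6)$ of $hZ=0$ such that $u(t)=e^{2t}Z(e^t\,\cdot)$ satisfies
\begin{equation}\label{Zas}
u(t)-\sin(st+\delta)\,\Phi\ \in\ H^1\bigl((0,\infty);L^2(S^5)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
For large $t$ the operator $h$ corresponds to $\mathcal P=-\partial_t^2+\Lambda(t)$, where $\Lambda(t)=-\Delta_S+4+\sum V_\varepsilon(r_{ij})$ and $\varepsilon=e^{-t}$. The functions $(\rho\partial_\rho)^jJ_\varepsilon/J_\varepsilon$, $j=1,2$, are uniformly bounded. So (\ref{jastrow}) gives
\[
\Lambda(t)J_\varepsilon f=J_\varepsilon\bigl(-\Delta_Sf-2\nabla_S\ln J_\varepsilon\cdot\nabla_S f+w_\varepsilon f\bigr)
\]
with $w_\varepsilon$ uniformly bounded. Outside the set $\{\min|r_{ij}|<C\varepsilon\}$ the coefficients are those of $\Lambda$, and the $L^2$ norm of $J_0$ on this set is $O(\varepsilon^{1/2})$. Let $\Phi_t$ be the normalization of $J_\varepsilon\Phi/J_0$. Since $\Phi/J_0\in C^2$,
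\begin{equation}\label{quasi}
\|(\Lambda(t)+s^2)\Phi_t\|+\|\Phi_t-\Phi\|+\|\partial_t\Phi_t\|+\|\partial_t^2\Phi_t\|=O(e^{-t/2}).
\end{equation}
For large $t$ the form of $\Lambda(t)$ is at least $1/2$ on $\Phi_t^\perp$. Otherwise Lemma~\ref{lem:1}(c) and lower semicontinuity would give a unit vector $J_0f\perp\Phi$ with $\int J_0^2|\nabla_S f|^2<\infty$ and energy at most $1/2$. Integration by parts against the core shows that this vector is in the form domain of $\Lambda$, contrary to $\Lambda\geq1$ on $\Phi^\perp$.

Write $u=a(t)\Phi_t+v(t)$ with $v\perp\Phi_t$, and put $E=e^{-t/2}(\|u\|+\|u'\|)$. By (\ref{quasi})
\begin{gather}
a''+s^2a=-\langle\Phi_t,\mathcal Pu\rangle+O(E),\label{xeq}\\
\|v'\|^2+\tfrac12\|v\|^2-\partial_t\,\re\langle v,v'\rangle\leq\|v\|\bigl(\|\mathcal Pu\|+CE\bigr).\label{weq}
\end{gather}
Let $\|\cdot\|_\pm$ be the norms of $L^2(e^{\pm t/2}dt)$ on $(T,\infty)$, with $T$ large. Suppose $u$ has compact support in $t>T$. The operator $\partial_t^2+s^2$ has no characteristic root with real part $-1/4$, so (\ref{xeq}) controls $a$ and $a'$ in the norm $\|\cdot\|_+$. Integrating (\ref{weq}) against $e^{t/2}$ controls $v$ and $v'$. The terms with $E$ are absorbed, and we get $\|u\|_++\|u'\|_+\leq C\|\mathcal Pu\|_+$.

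Consider the closure of $h$ between the spaces normed by $\|u\|_+$ and by $\|\mathcal Pu\|_+$, each supplemented by the $L^2$ norm in the ball $t<T$. The last estimate and interior regularity show that it is bounded below up to a compact term. So its range is closed. The annihilator $\mathcal N$ of the range consists of the solutions of $hZ=0$ with $\|u\|_-<\infty$.

For such a solution $\|u'\|_-<\infty$, because $\Lambda(t)\geq-C$. Hence $\|E\|_+<\infty$. By (\ref{xeq}), $a=c_+e^{ist}+c_-e^{-ist}+O(e^{-t/4})$, and this relation may be differentiated. Integrating (\ref{weq}) against $\exp\frac12\min(t,2T'-t)$ and letting $T'\to\infty$ gives $\|v\|_++\|v'\|_+<\infty$.

Suppose that $c_\pm=0$ for every element of $\mathcal N$. Let $u_1=e^{ist}\Phi_t$ for large $t$, cut off to zero for $t<T$. Then $\|\mathcal Pu_1\|_+<\infty$ by (\ref{quasi}), and integration by parts shows that $\mathcal N$ annihilates $\mathcal Pu_1$. Thus $\mathcal Pu_1$ is in the range. This produces an element of $\mathcal N$ with $c_+=1$, a contradiction. So some element has $(c_+,c_-)\neq0$, and a multiple of its real or imaginary part satisfies (\ref{Zas}).
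\end{proof}

The Wronskian of two solutions over a sphere vanishes, so $\delta$ is unique modulo $\pi$. It depends on $V$ and $V_3$ only.

\section{Main Result}\label{sec:3}

Now let $N=4$, $\mathcal H=L^2(\RR^9)$ and $\mathcal K=L^2(S^8)$ (symmetric functions), and let $A$ be the closure of $A_4$. Let $x=\rho\omega$ be the internal coordinates of the particles $1,2,3$, and put
\[
y=\tfrac{\sqrt3}{2}\bigl(r_4-\tfrac13(r_1+r_2+r_3)\bigr),\qquad \rho=R\sin\theta,\qquad |y|=R\cos\theta .
\]
In the cone $\mathcal C=\{\theta<\pi/6\}$ the fourth particle does not meet the others. The four images of $\mathcal C$ under permutations are disjoint. For a function supported in $\mathcal C$, $\Sym$ denotes the sum of its four images.

We impose the 3--body boundary condition by adding to $\mathcal D_0$ the functions
\begin{equation}\label{core}
\Sym Z_\infty(x)\chi(\rho)g(y),\qquad Z_\infty=\rho^{-2}\sin(s\ln\rho)\,\Phi(\omega).
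\end{equation}
Here $g\in C_c^\infty(\RR^3\setminus0)$, the function $\chi$ is smooth and equals $1$ near $0$, and $\chi g$ has compact support in $\mathcal C$. The linear span is denoted by $\mathcal D$, and $H_\infty$ acts on it as $-\Delta$ away from the collisions. All functions in $\mathcal D$ vanish near $R=0$. A 4--body parameter would therefore be a parameter of the self--adjoint extensions of $H_\infty$.

Let $\mathcal K_0$ be spanned by the eigenvectors of the symmetric operator $A$ with eigenvalues less than $1$. Put
\[
\mathcal H_0=\{R^{-7/2}u(t)\in\mathcal H:\ u(t)\in\mathcal K_0\},\qquad \mathcal H_*=\mathcal H\ominus\mathcal H_0 .
\]
None of these objects depends on the potentials.

\begin{theorem}\label{th:1}
The space $\mathcal K_0$ is finite dimensional, and $\mathcal H_*$ contains every state $\Sym\Phi(\omega)v(\rho,y)$ supported in the four cones. The closure of $H_\infty$ is reduced by $\mathcal H_*$, and its part $H_*$ in $\mathcal H_*$ is self--adjoint. In particular, all self--adjoint extensions of $H_\infty$ coincide on $\mathcal H_*$.
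\end{theorem}

Let $(T_\varepsilon\psi)(r)=\varepsilon^{-9/2}\psi(r/\varepsilon)$.

\begin{theorem}\label{th:2}
Let $H$ satisfy R1--2 and let $\delta$ be the phase in Lemma~\ref{lem:2}. Put $\varepsilon_n=e^{(\delta-\pi n)/s}$ and $H_n=\varepsilon_n^{-2}T_{\varepsilon_n}HT_{\varepsilon_n}^{-1}$. Then
\begin{equation}\label{conv}
\lim_{n\to\infty}F(H_n)f=F(H_*)f
\end{equation}
for all $f\in\mathcal H_*$ and all bounded continuous $F$. This remains true if $V_4$ depends on $n$ in an arbitrary way, provided that its range is $o(\varepsilon_n^{-1})$.
\end{theorem}

The proofs come after a series of lemmas. We first encode $A$ in one scalar function, then derive a scalar equation for a deficiency vector of $H_\infty$, and finally show that this equation has only the zero solution.

In $\mathcal C$ write $u=(\sin\theta)^{-5/2}(\cos\theta)^{-1}\tilde u(\theta,\omega,\hat y)$. Then $A$ acts on $\tilde u$ as
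\begin{equation}\label{cone}
-\partial_\theta^2+\frac{\Lambda-1/4}{\sin^2\theta}-\frac{\Delta_{S^2}}{\cos^2\theta}.
\end{equation}
The projection of $\tilde u$ onto $\Phi$ is called the Efimov component of $u$. By rotation invariance we may work in a sector with total angular momentum $\ell$ and zero projection. There the Efimov component is $\Phi(\omega)Y_{\ell0}(\hat y)$ times a function of $\theta$. This defines a real isometry $\iota$ of $L^2(0,\pi/6)$ into the sector. On $v=\iota^*u$ the operator (\ref{cone}) becomes
\begin{equation}\label{ode}
-v''-(s^2+\tfrac14)\theta^{-2}v+b(\theta)v
\end{equation}
with $b$ smooth and bounded. Functions in the maximal domain of (\ref{ode}) have the expansion
\[
v=\Gamma_+u\;\theta^{1/2+is}+\Gamma_-u\;\theta^{1/2-is}+o(\theta^{1/2}),
\]
which defines the numbers $\Gamma_\pm u$.

\begin{lemma}\label{lem:3}
(a) Let $u\in D(A)$ have no Efimov component for $\theta<\beta$. Then $\langle u,Au\rangle\geq-C\beta^{-2}\|u\|^2$. For fixed $\beta$, a set of such vectors on which $\langle u,Au\rangle$ and $\|u\|$ are bounded is precompact.

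(b) In a sector, $(\Gamma_+,\Gamma_-)$ maps $D(A^*)$ onto $\mathbb C^2$ with kernel $D(A)$. The embedding of $D(A^*)$ into $\mathcal K$ is compact, and
\begin{gather}
(e,A^*u)-(A^*e,u)=2is\,(\Gamma_-e\,\Gamma_+u-\Gamma_+e\,\Gamma_-u),\label{green}\\
\im\langle u,A^*u\rangle=s\,(|\Gamma_+u|^2-|\Gamma_-u|^2).\label{flux}
\end{gather}
\end{lemma}
\begin{proof}
(a) Localize with a fixed partition of unity that depends only on $\theta$ in each cone. Away from the triple collisions $W_0$ is bounded and Lemma~\ref{lem:1}(c) applies. In the cones use (\ref{cone}). On $\Phi^\perp$ the potential is at least $\frac34\sin^{-2}\theta$, which also prevents concentration at $\theta=0$. On the Efimov component it is at least $-C\beta^{-2}$.

(b) Let $u\in D(A^*)$, and let $\chi(\theta)$ be a cutoff equal to $1$ near $0$. By Lemma~\ref{lem:1}(b) the part of $u$ outside the four cutoffs is in $D(A)$, and $\chi'\partial_\theta\tilde u\in L^2$. So $\chi\tilde u$ is in the maximal domain of (\ref{cone}). Expand it in eigenfunctions of $\Lambda$ and $\Delta_{S^2}$. On $\Phi^\perp$ each of the resulting ordinary differential operators is in the limit point case at $0$, because $\Lambda\geq1$. Hence this part is a graph norm limit of finite sums with coefficients in $C_c^\infty(0,\pi/6)$, and it lies in $D(A)$. Thus $u-\iota\chi v\in D(A)$. The remaining term is governed by (\ref{ode}), which is in the limit circle case. This gives the description of $D(A^*)$ and (\ref{green}), and (\ref{flux}) is (\ref{green}) with $e=\bar u$. Compactness follows from (a) for $u-\iota\chi v$, and from the limit circle property for $\chi v$.
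\end{proof}

Let $\Sigma=\{\lambda:|\arg(\lambda+\lambda_0)|\leq\pi/3\}$, where the large constant $\lambda_0$ is fixed below.

\begin{lemma}\label{lem:4}
In each sector there is a meromorphic function $k(\lambda)\in D(A^*)$, $\lambda\in\mathbb C$, with $(A^*+\lambda)k=0$ and $\Gamma_-k=1$. The function $S(\lambda):=\Gamma_+k(\lambda)$ has the same poles as $k$, with the same orders. Its poles lie in $\im\lambda<0$ and its zeros in $\im\lambda>0$. It has at least one zero, and $|S|\leq1$ for $\im\lambda\geq0$. As $\lambda\to\infty$ in $\Sigma$,
\begin{equation}\label{Sas}
\|k(\lambda)\|=O(|\lambda|^{-1/2}),\qquad S(\lambda)=\kappa\lambda^{is}\bigl(1+O(\lambda^{-1})\bigr),
\end{equation}
where $\kappa=4^{-is}\Gamma(-is)/\Gamma(is)$ has modulus one.
\end{lemma}
\begin{proof}
Let $A_-$ be the restriction of $A^*$ to $\ker\Gamma_-$. Its adjoint is the restriction to $\ker\Gamma_+$. By (\ref{flux}), $A_-+\lambda$ is invertible for $\im\lambda>0$. The inverse is compact, so it is meromorphic in $\mathbb C$. Take $e$ with $\Gamma_-e=1$ and put $k=e-(A_-+\lambda)^{-1}(A^*+\lambda)e$. By (\ref{flux})
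\[
\im\lambda\,\|k\|^2=s(1-|S|^2).
\]
This gives the bound on $|S|$ and the location of the zeros.

For non--real $\lambda$ the vector $k(\lambda)$ is orthogonal to the eigenvectors of $A$. So is the leading Laurent coefficient $u$ of $k$ at a pole $\lambda$. It satisfies $(A^*+\lambda)u=0$ and $\Gamma_-u=0$. If $\Gamma_+u=0$, then $u$ is itself an eigenvector of $A$, which is impossible. Hence $S$ has a pole of the same order, and $\im\lambda<0$ by (\ref{flux}).

Now let $\lambda\in\Sigma$ be large, $\mu=|\lambda|^{1/2}$, $(A^*+\lambda)u=0$ and $v=\iota^*u$. Let $\chi$ fall from $1$ to $0$ on the interval $(n/\mu,2n/\mu)$, and put $u_1=u-\iota\chi v\in D(A)$. Integration by parts gives
\[
\langle u_1,Au_1\rangle+\re\lambda\,\|u_1\|^2=\|\chi'v\|^2 .
\]
For a fixed large $n$, Lemma~\ref{lem:3}(a) bounds the left side from below by $\mu^2\|u_1\|^2/4$. On $(0,2n/\mu)$ the differential equation gives $|v|\leq C\theta^{1/2}(|\Gamma_+u|+|\Gamma_-u|)$. Therefore $\|u\|\leq C\mu^{-1}(|\Gamma_+u|+|\Gamma_-u|)$.

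Let $v_0$ be the multiple of $\theta^{1/2}K_{is}(\sqrt\lambda\,\theta)$ with $\Gamma_-=1$. It has $\Gamma_+=\kappa\lambda^{is}$. For $e=\iota\chi v_0$ with a fixed cutoff $\chi$ we have $\|(A^*+\lambda)e\|\leq C/\mu$. So (\ref{green}) gives
\[
|\Gamma_+u-\kappa\lambda^{is}\Gamma_-u|\leq C\mu^{-2}(|\Gamma_+u|+|\Gamma_-u|),
\]
and (\ref{Sas}) follows.

Finally, $|S|=1$ on $\RR$. If $S$ had no zeros, then by reflection it would have no poles. It would equal $e^{i\varphi}$, with $\varphi$ entire, real on $\RR$, and $\im\varphi\geq0$ in the upper half--plane. Such a $\varphi$ is linear, which contradicts (\ref{Sas}).
\end{proof}

Fix $w=e^{i\pi/12}$ and $c=2s$, and put $L=-\partial_t^2+w^2e^{2t}$. Until the proof of Theorem~\ref{th:1}, $\psi=R^{-7/2}u(t)$ is a vector in the chosen sector with $(H_\infty^*+w^2)\psi=0$. Thus $u\in L^2(e^{2t}dt;\mathcal K)$.

Testing against $\mathcal D_0$ shows that the distribution $L(e,u)+(A^*e,u)$ vanishes for $e\in D(A)$. By Lemma~\ref{lem:3}(b) there are scalar distributions $a_\pm(t)$ such that
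\begin{equation}\label{star}
L(e,u)+(A^*e,u)=2is\,(\Gamma_+e\;a_--\Gamma_-e\;a_+),\qquad e\in D(A^*).
\end{equation}
Take $g=g_0(|y|)Y_{\ell0}(\hat y)$ in (\ref{core}). In the variables (\ref{polar}) this gives $\varphi\in C_c^\infty(\RR;D(A^*))$ with $\Gamma_+\varphi(t)=-e^{ict}\Gamma_-\varphi(t)$. The function $\Gamma_-\varphi$ can be any element of $C_c^\infty(\RR)$. Testing against $\varphi$ and using (\ref{star}) we obtain
\begin{equation}\label{bc}
a_+=-e^{ict}a_- .
\end{equation}

It is convenient to pass to the momentum $p$ of the fourth particle. Put
\[
(U_\pm a)(p)=\pi^{-1/2}\int_0^\infty\sin(pR)\,R^{-1/2\mp is}a(\ln R)\,dR .
\]
These maps are unitary from $L^2(dt)$ onto the odd functions in $L^2(\RR,dp)$. They take $L$ into
\[
L_\pm=-(p\partial_p+\tfrac12\mp is)^2-w^2\partial_p^2 .
\]
Let $Y^k_\sigma$ be the space of odd distributions $f$ with $(\cosh\eta)^{1/2-\sigma}f(\sinh\eta)\in H^k(\RR,d\eta)$. Then $Y^0_0$ is the odd part of $L^2(dp)$. By Hardy's inequality the norm of $Y^1_1$ is equivalent to $\|\partial_pf\|$. So $U_\pm$ is an isomorphism of $L^2(e^{2t}dt)$ onto $Y^1_1$.

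For a distribution $a=LG_1+G_2$ with $G_j\in L^2(e^{2t}dt)$, put $U_\pm a=L_\pm U_\pm G_1+U_\pm G_2\in Y^{-1}_1$. This is the Fourier transform of an odd extension of $R^{-1/2\mp is}a$ to the whole line. The transforms of two such extensions differ by an odd polynomial, and no such polynomial except $0$ lies in $Y_1^{-1}$. So the definition is unambiguous and $U_\pm$ is injective. By (\ref{star}) the distributions $a_\pm$ are of this form, and (\ref{bc}) becomes
\begin{equation}\label{xi}
\xi:=U_-a_-=-U_+a_+\in Y^{-1}_1 .
\end{equation}

In the variable $\eta$, and after conjugation with the weight, $L_\pm$ is a second order operator whose coefficients are bounded together with all derivatives. The coefficient of $-\partial_\eta^2$ is $(p^2+w^2)/(p^2+1)$, and its argument lies in $[0,\pi/6]$. Hence for large $\lambda_0$ the standard estimate for elliptic operators with a parameter holds outside $\Sigma$ and on $\partial\Sigma$:
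\begin{equation}\label{res}
\|(L_\pm-\lambda)^{-1}\|_{Y^k_\sigma\to Y^{k+j}_\sigma}\leq C(1+|\lambda|)^{j/2-1}.
\end{equation}
Here $0\leq j\leq2$, $|k|\leq2$ and $|\sigma|\leq5/4$, and the resolvents agree on the intersections of these spaces. We also require that $\{\nu^2:|\im\nu|\leq5/4\}$ lie in the interior of $\Sigma$. If $K$ is holomorphic on $\Sigma$ and $K=O(\lambda^{-1})$, we define $K(L_+)$ by the Cauchy integral over $\partial\Sigma$. By (\ref{res}) it is bounded from $Y^{-1}_\sigma$ to $Y^{3/4}_\sigma$.

In $L^2(dt)$ the operator $L$ is m--sectorial, with numerical range in $0\leq\arg\lambda\leq\pi/6$. The Cauchy integral agrees there with the bounded holomorphic calculus of $L$ \cite{haase}. That calculus applies to functions bounded and holomorphic in a slightly larger shifted sector, for instance to $S$. It obeys von Neumann's inequality: $\|f(L)\|\leq1$ if $f$ is holomorphic with $|f|\leq1$ in the upper half--plane.

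We compare $S$ with the function that describes a fourth particle that does not interact,
\[
S_0(\nu^2)=4^{is}\prod_\pm\frac{\Gamma\bigl(\frac34+\frac i2(s\pm\nu)\bigr)}{\Gamma\bigl(\frac34-\frac i2(s\pm\nu)\bigr)} .
\]
Its zeros and poles have $|\im\nu|\geq3/2$ and $\re\nu^2<0$. By Stirling's formula $S_0(\lambda)=\lambda^{is}(1+O(\lambda^{-1}))$ in $\Sigma$.

\begin{lemma}\label{lem:5}
On $L^2(dt)$ we have $(p^2+w^2)^{is}U_-=U_+S_0(L)$.
\end{lemma}
\begin{proof}
Both sides are holomorphic in $w$ for $|\arg w|<\pi/8$, so we may take $w>0$. Then $L$ is self--adjoint, with the complete family of generalized eigenfunctions $K_{i\nu}(we^t)$, $\nu>0$. By formula 6.699.3 of \cite{gr}, $U_\pm K_{i\nu}$ equals a constant independent of the sign times
\[
(w/2)^{\pm is}\,\Gamma(\alpha_\pm)\Gamma(\beta_\pm)\;p\;{}_2F_1\bigl(\alpha_\pm,\beta_\pm;\tfrac32;-p^2/w^2\bigr).
\]
Here $\alpha_\pm=\frac34+\frac i2(\nu\mp s)$ and $\beta_\pm=\frac34-\frac i2(\nu\pm s)$. By Euler's transformation the hypergeometric function with the upper sign is $(1+p^2/w^2)^{is}$ times the one with the lower sign. Thus $(p^2+w^2)^{is}U_-K_{i\nu}=S_0(\nu^2)U_+K_{i\nu}$.
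\end{proof}

By (\ref{Sas}), $S$ has finitely many poles in $\Sigma$. Let $\lambda_1,\dots,\lambda_d$ be the poles of $S$ and the zeros of $S_0$ in $\Sigma$, counted with multiplicity. Put
\[
F_-(\lambda)=\prod_{j=1}^d\frac{\lambda-\lambda_j}{\lambda+2\lambda_0},\qquad F_+=\frac{F_-S}{\kappa S_0},\qquad m(p)=-\kappa\,(p^2+w^2)^{is}.
\]
The functions $K_\pm:=F_\pm-1$ are holomorphic on $\Sigma$ and are $O(\lambda^{-1})$. Note that $|m|<1$, and that multiplication by $m$ is bounded in all $Y^k_\sigma$.

\begin{lemma}\label{lem:6}
The function $\xi$ satisfies $F_-(L_+)\xi=F_+(L_+)m\xi$, that is,
\begin{equation}\label{main}
g:=(1-m)\xi=K_+(L_+)m\xi-K_-(L_+)\xi .
\end{equation}
\end{lemma}
\begin{proof}
Put $e=k(\lambda)$ in (\ref{star}) and apply $U_+$. With $G_\lambda=U_+(k(\lambda),u)\in Y^1_1$ we get
\[
(L_+-\lambda)G_\lambda=2is\bigl(S(\lambda)U_+a_-+\xi\bigr).
\]
Apply $(L_+-\lambda)^{-1}$, multiply by $f_-(\lambda):=F_-(\lambda)/(\lambda+2\lambda_0)$ and integrate over $\partial\Sigma$. By Lemma~\ref{lem:4} the function $f_-G_\lambda$ is holomorphic in $\Sigma$ and is $O(|\lambda|^{-3/2})$, so the left side gives zero. Hence
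\[
(f_-S)(L_+)U_+a_-+f_-(L_+)\xi=0 .
\]
Here $f_-S=\kappa f_+S_0$ with $f_+=F_+/(\lambda+2\lambda_0)$. For $a\in L^2(dt)$, Lemma~\ref{lem:5} gives
\[
\kappa(f_+S_0)(L_+)U_+a=-f_+(L_+)mU_-a .
\]
This extends to $a=a_-=LG_1+G_2$ if we approximate $G_{1,2}$ by test functions, because both sides then converge in $Y_1^{-1}$. It remains to apply $L_++2\lambda_0$.
\end{proof}

Choose $p_0\geq1$ with $-\kappa p_0^{ic}=1$. For large $p$ we use the variable $q=\ln(p/p_0)$, in which $m=e^{icq}(1+O(e^{-2q}))$. Put $q_n=2\pi n/c$ and $p_n=p_0e^{q_n}$. These are the momenta at which a trimer is emitted with zero total energy. For an odd function $f$ let $f^\sharp(q)=\chi(q)p^{1/2}f(p)$, where $\chi$ is smooth, vanishes for $q<0$ and equals $1$ for $q>1$. The map $f\mapsto f^\sharp$ takes $Y^k_\sigma$ into $e^{\sigma q}H^k(\RR)$.

The next lemma is where the square integrability of $\psi$ is used sharply. It bounds the amplitudes of the emitted trimers.

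\begin{lemma}\label{lem:7}
If $\xi\in Y^{-1}_\sigma$ with $0\leq\sigma\leq1$, then $|g^\sharp(q_n)|\leq C\bigl(1+e^{(\sigma-1/2)q_n}\bigr)$.
\end{lemma}
\begin{proof}
By (\ref{main}), $g\in Y^{3/4}_\sigma$, so $g$ is H\"older continuous with exponent $1/4$. Take the solution of the homogeneous equation (\ref{ode}) with $\Gamma_+=1$ and $\Gamma_-=0$, and cut it off at $\theta\sim1/\mu$. This gives $e\in D(A^*)$ with $\|e\|\leq C/\mu$ and $\|A^*e\|\leq C\mu$. By (\ref{star}),
\[
\xi=L_-G_1+G_2,\qquad \|\partial_pG_1\|\leq C/\mu,\qquad\|\partial_pG_2\|\leq C\mu .
\]
Choose $\gamma_0\in C_c^\infty(\RR)$ with $I:=\int\gamma_0'(z)(2z+w^2)^{-1}dz\neq0$. Put $\gamma(p)=\gamma_0(p_n(|p|-p_n))$ and $\mu=p_n^2$. We have $\partial_pL_-=\tilde L\partial_p$, where $\tilde L=-(p\partial_p+\frac32+is)^2-w^2\partial_p^2$. Moreover $\|\gamma\|\leq Cp_n^{-1/2}$, and the transpose of $\tilde L$ satisfies $\|\tilde L^t\gamma\|\leq C\mu^2p_n^{-1/2}$. Therefore
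\[
\Bigl|\int\gamma'\xi\,dp\Bigr|\leq C\mu p_n^{-1/2}=Cp_n^{3/2}.
\]
On the support of $\gamma$, with $z=p_n(p-p_n)$,
\[
1-m=-is(2z+w^2)p_n^{-2}\bigl(1+O(p_n^{-2})\bigr),\qquad g(p)=g(p_n)+O(p_n^{\sigma-1}).
\]
Since $\xi=g/(1-m)$, the same integral equals $(2i/s)p_n^2\bigl[I\,g(p_n)+O(p_n^{\sigma-1})\bigr]$. Comparing the two expressions proves the lemma.
\end{proof}

\begin{lemma}\label{lem:8}
$\xi\in Y^{-3/4}_0$.
\end{lemma}
\begin{proof}
Assume that $\xi\in Y^{-1}_\sigma$ with $0\leq\sigma\leq1$, so that $g\in Y^{3/4}_\sigma$. By (\ref{xi}) this holds for $\sigma=1$. We shall lower $\sigma$.

\emph{Step 1: the limit $|m|\to1$.} For large $n$ the function $1-m$ has one simple zero near $q_n$, namely $z_n=q_n+\frac12\ln(1-w^2/p_n^2)$, and $\im z_n<0$. Let $\Theta=\sum_{j\geq0}e^{icjq}$. On an interval of length $3\pi/c$ centered at $q_n$,
\[
\frac1{1-m}=\frac{(i/c)(1+O(p_n^{-2}))}{q-z_n}+\dots,\qquad\Theta=\frac{i/c}{q-q_n+i0}+\dots
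\]
The omitted terms are smooth and differ by $O(p_n^{-2})$ in $C^1$. The Fourier transform of $(q-z_n)^{-1}-(q-q_n+i0)^{-1}$ is bounded by $C\min(1,|\nu|p_n^{-2})$. Hence on these intervals $(1-m)^{-1}$ is bounded in $H^{-3/4}$, and $(1-m)^{-1}-\Theta$ is $O(e^{-q_n/2})$ in $H^{-3/4}$. Functions in $H^{3/4}$ are multipliers of $H^{-3/4}$. So, with $\zeta:=\Theta g^\sharp$,
\begin{equation}\label{step1}
\xi\in Y^{-3/4}_\sigma,\qquad \xi^\sharp-\zeta\in e^{(\sigma-1/2)q}H^{-3/4}.
\end{equation}
It is therefore enough to reach $\sigma=0$.

\emph{Step 2: a difference equation.} Let $L_0=(-i\partial_q-s)^2$. Then $(L_+f)^\sharp-L_0f^\sharp=Ef$, where $E$ is of second order and has coefficients that vanish for $q<0$ and are $O(e^{-2q})$. The operator $L_0$ obeys (\ref{res}) in the spaces $e^{\tau q}H^k$, $|\tau|\leq5/4$, and
\[
\bigl((L_+-\lambda)^{-1}f\bigr)^\sharp-(L_0-\lambda)^{-1}f^\sharp=-(L_0-\lambda)^{-1}E(L_+-\lambda)^{-1}f .
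\]
As a map from $Y^{-1}_\sigma$ to $e^{\tau q}H^{3/4}$, with $\sigma-1/2\leq\tau\leq5/4$, the right side is $O(|\lambda|^{-1/8})$. Insert this into the Cauchy integrals in (\ref{main}). Using (\ref{step1}) and $(1-e^{icq})\zeta=g^\sharp$, we obtain
\begin{equation}\label{rem}
\varrho:=F_-(L_0)\zeta-F_+(L_0)e^{icq}\zeta\in e^{\tau q}H^{3/4},\qquad \sigma-\tfrac12\leq\tau\leq\tfrac54 .
\end{equation}
Put $\hat f(\nu)=\int e^{-i\nu q}f\,dq$, and write $F_\pm[\nu]=F_\pm((\nu-s)^2)$. The function $B=\hat\zeta$ is holomorphic for $\im\nu<-\sigma$, and for $-5/4<\im\nu<-\sigma$
\begin{equation}\label{diff}
F_-[\nu]B(\nu)-F_+[\nu]B(\nu-c)=\hat\varrho(\nu),\qquad B(\nu)=\sum_{j\geq0}\widehat{g^\sharp}(\nu-cj).
\end{equation}
By the second formula and Poisson summation, as $j\to+\infty$,
\begin{equation}\label{lim}
B(\nu-cj)\to0,\qquad B(\nu+cj)\to r(\nu):=\frac{2\pi}c\sum_{n\geq0}g^\sharp(q_n)e^{-i\nu q_n}.
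\end{equation}

\emph{Step 3: continuation.} We have $F_\pm[\nu]=1+O(\nu^{-2})$ and $\im(\nu-s)^2=2(\re\nu-s)\,\im\nu$. So Lemma~\ref{lem:4} gives the following in the strip $-5/4\leq\im\nu\leq0$:
\begin{center}
$F_-[\nu]\neq0$ for $\re\nu\leq s$, \qquad $F_+[\nu]\neq0$ for $\re\nu\geq s$.
\end{center}
Neither function vanishes on the real axis. Let $Q=F_-/F_+$. Iterate (\ref{diff}) to the left and to the right, and use (\ref{lim}). For $\re\nu\leq s$ we get
\begin{equation}\label{left}
B(\nu)=\sum_{j\geq0}\frac{\hat\varrho(\nu-cj)}{F_-[\nu-cj]}\prod_{0\leq l<j}Q[\nu-cl]^{-1},
\end{equation}
and for $\re\nu\geq-s$
\begin{equation}\label{right}
B(\nu)=r(\nu)\prod_{l\geq1}Q[\nu+cl]-\sum_{j\geq1}\frac{\hat\varrho(\nu+cj)}{F_+[\nu+cj]}\prod_{1\leq l<j}Q[\nu+cl].
\end{equation}
The two regions overlap. In each of them no denominator vanishes, and the products are uniformly bounded. By (\ref{rem}) and the Schwarz inequality, $\sum_{j\in\mathbb Z}|\hat\varrho(\nu+cj)|$ is uniformly bounded in $L^2$ on horizontal unit segments in $-5/4\leq\im\nu\leq1/2-\sigma$.

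Let $\max(0,\sigma-1/2)<\sigma'<\sigma$. By Lemma~\ref{lem:7}, $r$ is holomorphic and bounded for $\im\nu\leq-\sigma'$. Thus (\ref{left}) and (\ref{right}) continue $B$ holomorphically to $\im\nu<-\sigma'$, with uniform $L^2$ bounds on unit segments. The Paley--Wiener theorem, applied to $B(\nu)/(\nu-2i)$, gives $\zeta\in e^{\sigma'q}H^{-1}$. By (\ref{step1}), $\xi\in Y^{-1}_{\sigma'}$. After three such steps, $\xi\in Y^{-1}_\sigma$ for every $\sigma>0$.

Finally take $\sigma\leq1/2$ so small that $F_-[\nu]$ has no zeros in $-2\sigma\leq\im\nu\leq0$. In this thin strip (\ref{left}) is valid for all $\re\nu$, with uniform bounds up to the real axis. The same argument now gives $\xi\in Y^{-1}_0$, and (\ref{step1}) with $\sigma=0$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:9}
$a_+=a_-=0$.
\end{lemma}
\begin{proof}
The zeros $\lambda_j$ of $F_-$ lie outside the sector $0\leq\arg\lambda\leq\pi/6$. So $F_-(L_+)$ is invertible in $Y^0_0$. It is then invertible in $Y^k_0$ for $|k|\leq2$, because $Y_0^2$ is the domain of $L_+$ and of its adjoint. Lemma~\ref{lem:6} can be written as $\xi=T\xi$, where
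\[
T=(1+K)m,\qquad K=F_-(L_+)^{-1}(K_+-K_-)(L_+):\ Y^{-1}_0\to Y^{3/4}_0 .
\]
On $Y_0^0$, Lemma~\ref{lem:5} gives $T=-U_+S(L)U_-^{-1}$.

Let $\chi_n=\chi(p/n)$, where $\chi\in C_c^\infty$ is even and equals $1$ near $0$. Since $\xi=g/(1-m)$ is continuous, $\xi_n:=\chi_n\xi$ is in $L^2$. By Lemma~\ref{lem:8}, $\xi_n\to\xi$ in $Y_0^{-3/4}$, and
\[
T\xi_n-\xi_n=K\chi_nm\xi-\chi_nKm\xi\to0\quad\text{in }Y_0^{3/4}.
\]
These two spaces are dual to each other, so $\|\xi_n\|^2-\|T\xi_n\|^2\to0$.

Let $\lambda_*$ be a zero of $S$. Then $S$ is the product of $\mathfrak b(\lambda)=(\lambda-\lambda_*)/(\lambda-\bar\lambda_*)$ and a function bounded by $1$ in the upper half--plane. Put $d_n=(L-\bar\lambda_*)^{-1}U_-^{-1}\xi_n$. Von Neumann's inequality gives
\begin{align*}
\|\xi_n\|^2-\|T\xi_n\|^2&\geq\|(L-\bar\lambda_*)d_n\|^2-\|(L-\lambda_*)d_n\|^2\\
&=4\,\im\lambda_*\,\im w^2\;\|e^td_n\|^2 .
\end{align*}
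Now $\|e^td_n\|=\|\partial_pU_-d_n\|$, and $U_-d_n\to(L_--\bar\lambda_*)^{-1}\xi$ in $Y_0^1$. The limit is therefore constant in $p$. It is also odd, so it is zero. Hence $\xi=0$, and (\ref{xi}) gives $a_\pm=0$.
\end{proof}

We can now prove both theorems.

\begin{proof}[Proof of Theorem~\ref{th:1}]
In each partial wave, the Efimov component of an eigenvector of $A$ solves the eigenvalue equation for (\ref{ode}) with $\Gamma_\pm=0$. Hence it vanishes in the whole cone. This proves the statement about $\Sym\Phi v$. Since $\langle u,Au\rangle\leq\|u\|^2$ on $\mathcal K_0$, Lemma~\ref{lem:3}(a) shows that $\dim\mathcal K_0<\infty$.

By (\ref{flux}), $H_\infty$ is symmetric on $\mathcal D$. The projection onto $\mathcal H_0$ maps $\mathcal D$ into $C_c^\infty(\RR)\otimes D(A)$, which lies in the domain of the closure, and it commutes with $H_\infty$ on $\mathcal D$. So $\mathcal H_0$ and $\mathcal H_*$ reduce the closure. The operator is real and rotation invariant. It therefore remains to show that the vector $\psi$ considered above lies in $\mathcal H_0$.

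Let $A^*e=\mu e$. By Lemma~\ref{lem:9} and (\ref{star}), the function $(e,u)\in L^2(e^{2t}dt)$ is annihilated by $L+\mu$. It must be a multiple of $K_{\sqrt\mu}(we^t)$, and so
\begin{equation}\label{van}
(e,u)=0\quad\text{if }|\re\sqrt\mu|\geq1 .
\end{equation}
The deficiency spaces of $A$ depend holomorphically on $\mu$ in each half--plane. Hence $u(t)$ is orthogonal to all of them. By Krein's decomposition of a symmetric operator into a simple and a self--adjoint part \cite{ag}, their common orthogonal complement reduces $A$ to a self--adjoint operator. By Lemma~\ref{lem:3}(b) this operator has a basis of eigenvectors. By (\ref{van}) only the eigenvalues $\mu<1$ contribute to $u$. Thus $u(t)\in\mathcal K_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
We show that for each $\varphi\in\mathcal D$ there are $\varphi_n\in D(H_n)$ with $\varphi_n\to\varphi$ and $H_n\varphi_n\to H_\infty\varphi$. They will have the same support as $\varphi$. For large $n$ the rescaled 4--body force then vanishes on this support, whatever its strength.

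For $\varphi=J_0f$ take $\varphi_n=J_{\varepsilon_n}f$. The 3--body forces also vanish on its support for large $n$, and Lemma~\ref{lem:1}(a) applies.

For the function (\ref{core}), replace $Z_\infty$ by $Z_n=(-1)^n\varepsilon_n^{-2}Z(\cdot/\varepsilon_n)$. By Lemma~\ref{lem:2} and the choice of $\varepsilon_n$, we have $Z_n\to Z_\infty$ in $L^2_{loc}(\RR^6)$ and $\partial_\rho Z_n\to\partial_\rho Z_\infty$ in $L^2_{loc}(\RR^6\setminus0)$. For large $n$ the fourth particle does not interact on the support of $\chi g$. Hence
\[
H_n\varphi_n=-\Sym\bigl[2\chi'\,\partial_\rho Z_n\;g+Z_n\Delta(\chi g)\bigr]\to H_\infty\varphi .
\]

It follows that $(H_n-z)^{-1}(H_\infty-z)\varphi\to\varphi$ for non--real $z$. The resolvents are uniformly bounded, so this extends to all $\varphi$ in the domain of the closure. By Theorem~\ref{th:1},
\[
(H_n-z)^{-1}f\to(H_*-z)^{-1}f\qquad\text{for all }f\in\mathcal H_* .
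\]
The limit stays in $\mathcal H_*$, so products of resolvents converge as well. The usual Stone--Weierstrass argument (Theorem VIII.20 in \cite{reed}) gives (\ref{conv}).
\end{proof}

\begin{remark}
We have not proved that $\mathcal K_0=\{0\}$. A nonzero element would give a homogeneous zero energy solution, strongly singular at $R=0$, whose Efimov component vanishes identically in the cones. We know of no such solution. If there is none, then $H_\infty$ is essentially self--adjoint and (\ref{conv}) holds on all of $\mathcal H$. If there is one, then by Theorem~\ref{th:1} its boundary condition at $R=0$ has no effect on the trimers. The case of a finite scattering length is not treated here.
\end{remark}

\section{Example}\label{sec:4}

Let $V=-\pi^2/2$ for $|r|<1$ and $V=0$ otherwise, and let $V_3=0$. Then R2 holds, with $\phi=\sin(\pi|r|/2)/|r|$ inside the well. Replacing $V$ by $a^{-2}V(\cdot/a)$ replaces $\delta$ by $\delta-s\ln a$. So any system obeying R1--2 has the same phase as exactly one square well with range $a\in[1,e^{\pi/s})$. By Theorem~\ref{th:2} this square well then reproduces the 4--body limit of that system, along the same sequence $\varepsilon_n$.

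Next add the force $V_4=-\gamma$ for $R<1$. It changes neither $\delta$ nor the essential spectrum, but for large $\gamma$ it creates arbitrarily many 4--body bound states. Theorem~\ref{th:2} says that the limit does not notice them. This is so even if $\gamma$ is retuned for every $n$, for instance in order to put a 4--body level at the energy scale $\varepsilon_n^2$.

Finally, take a normalized state $f=\Sym\Phi(\omega)v(\rho,y)$ supported in the cones, which describes an Efimov triple and a separate atom. Then $f_n=T_{\varepsilon_n}^{-1}f$ is a state of size $\varepsilon_n^{-1}$. For all these Hamiltonians and all $\tau\in\RR$,
\[
\lim_{n\to\infty}\bigl\langle f_n,e^{-i\tau H/\varepsilon_n^2}f_n\bigr\rangle=\bigl\langle f,e^{-i\tau H_*}f\bigr\rangle .
\]
So the spectral measure of $H$ in the state $f_n$, in units of $\varepsilon_n^2$, converges weakly to a measure that does not depend on the forces. Dilation by $e^{\pi/s}$ preserves $\mathcal D$ and $\mathcal H_*$, so $H_*$ is unitarily equivalent to $e^{2\pi/s}H_*$. Every spectral feature of $H_*$ is therefore repeated with the energy ratio $e^{2\pi/s}\approx515$. The two tetramer resonances found numerically below each trimer \cite{stecher,deltuva} should be such features. We do not prove their existence, which is now a question about the single operator $H_*$.

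\end{document}
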